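\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\val}{\mathrm{val}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\Pk}{\mathrm{P}_k(n)}

\title{Enumerating the solutions of a dynamic program\\ up to isomorphism with polynomial delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamic programming table can encode exponentially many solutions, and many of them may be the same object with its parts renamed. We prove that one solution per isomorphism class can be enumerated deterministically with polynomial delay whenever the dynamic program assembles its solutions by graph operations of bounded clique-width. This holds although it is NP-complete to decide whether a given graph is among the classes. As a consequence we obtain an isomorph-free version of Courcelle's theorem. On graphs of bounded clique-width or treewidth, the optimal solutions of any problem definable in monadic second-order logic can be listed with polynomial delay, up to isomorphism of any graph definable from the solution. The main step shows that gluing two graphs across a cut of bounded width is, up to a polynomial-to-one map, the addition of two integers. We also answer a question of Wang, Mary, Sagot and Sinaimeri: without decomposability, the equivalence classes of an AND/OR graph cannot be enumerated in output-polynomial time unless $\mathrm{FPT}=\mathrm{W}[1]$.
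\end{abstract}

\section{Introduction}

Someone who asks for all the solutions of a problem usually wants to see all the \emph{different} ones. If an equivalence relation says which differences are irrelevant, the task is to list one solution from each class, in a time governed by the number of classes. Filtering a complete list does not achieve this, since a single class can be exponentially large. See \cite[Section~9]{Strozecki} for the place of this task in enumeration complexity.

Wang, Mary, Sagot and Sinaimeri \cite{WMSS} gave a general method for dynamic programming (DP). They represent the table by an acyclic decomposable AND/OR graph with colored nodes, and regard two solutions as equivalent if they yield the same colored tree. Their algorithm has polynomial delay. It requires siblings to have distinct colors, so there is only one way to align two solutions. It therefore does not cover the most common notion of sameness, which is isomorphism. Two isomorphic spanning trees, for example, may be assembled from unrelated parts in unrelated cells of the table.

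Isomorph-free generation has a long history of its own \cite{McKay}. Polynomial delay is known for all unlabeled graphs \cite{Goldberg}, for classes that are monotone with respect to a suitable augmentation scheme \cite{RN}, and for special classes such as interval and permutation graphs \cite{YSKU}. Fewer results concern the solutions of a given instance. Horv\'ath and Ramon \cite{HR} list the frequent connected subgraphs of graphs of bounded treewidth in incremental polynomial time, where the delay may grow with the number of earlier outputs. Karamchedu and Bang \cite{KB} generate the spanning trees of a two-terminal series-parallel graph up to its automorphisms. On the other hand, the enumeration versions of Courcelle's theorem \cite{Bagan,Courcelle,ABJM} apply to every problem definable in monadic second-order logic, but they list all solutions, isomorphic or not. We know of no earlier result that combines this generality with the removal of isomorphic copies.

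We prove such a result here. If a DP-algorithm builds graphs by clique-width operations with $k$ labels, their isomorphism classes can be enumerated with delay $f(k)\,n^{O(k^2)}$, where $n$ is the size of the AND/OR graph (Theorem~\ref{thm:main}). Each class comes with a solution that belongs to it. This yields polynomial delay for every monadic second-order optimization problem on graphs of bounded clique-width, and every equivalence relation given by isomorphism of a definable graph (Theorem~\ref{thm:mso}). The relations covered include isomorphism of the solutions, symmetry of the instance, and equality of count vectors of unbounded dimension. Theorem~\ref{thm:main} also covers the relation of \cite{WMSS} with no condition on the colors. In its own special case, the algorithm of \cite{WMSS} is faster than ours and needs only polynomial space. Our memory use grows with the number of classes already found.

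There are two obstacles. First, we cannot test whether a candidate class contains a solution: it is NP-complete to decide whether a forest is isomorphic to a subgraph of a tree \cite{GJ}. Second, suppose that we store the non-isomorphic partial solutions in each cell. Even if these lists are not much longer than the output, combining two of them pair by pair takes time quadratic in their length, which is too slow for polynomial delay.

One lemma deals with both obstacles. It encodes each half of a graph separately, in such a way that the sum of the two codes determines the whole graph, while the whole graph leaves only polynomially many possibilities for the sum. It follows that a long list in any cell yields many classes of complete solutions. It also follows that two lists can be combined by one sparse convolution \cite{BFN}. The lemma builds on an idea of Grohe and Neuen \cite{GN}, who disconnect a cut of small rank by marking a few vertices and complementing the edges between color classes. Their coloring is computed from the whole graph. We need, and construct, a coloring that each half can compute without knowing the other.

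Section~\ref{sec:enum} presents the algorithm for AND/OR graphs. It ends with a proof that the problem of \cite{WMSS} is hard without decomposability, which was left open there. Section~\ref{sec:app} derives the logical theorem and gives examples. Section~\ref{sec:concl} lists some remaining questions.

\section{Enumeration of non-isomorphic solutions in an acyclic decomposable AND/OR graph}\label{sec:enum}

\subsection{AND/OR graphs and solution subtrees}

The graphs that we build are finite, simple, undirected and vertex-colored. Colors are arbitrary strings, and isomorphisms preserve them. A \emph{$k$-graph} is a graph in which every vertex $x$ also has a \emph{label} $\lambda(x)\in[k]=\{1,\dots,k\}$. Isomorphisms of $k$-graphs preserve labels as well.

An \emph{operation} is a triple $\omega=(S,p_1,p_2)$ with $S\subseteq[k]^2$ and $p_1,p_2\colon[k]\to[k]$. To obtain $X\otimes_\omega Z$ from two $k$-graphs, take their disjoint union, join $x\in X$ to $z\in Z$ whenever $(\lambda(x),\lambda(z))\in S$, and then apply $p_1$ to the labels in $X$ and $p_2$ to those in $Z$. These are essentially the operations of Wanke \cite{Wanke}. Each is a composition of clique-width operations on $2k$ labels. Conversely, a clique-width expression on $k$ labels can be rewritten with these operations, by inserting at each union all the edges that will eventually join its two sides.

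\begin{definition}[ad-AND/OR graph of width $k$]
An \emph{ad-AND/OR graph of width $k$} is a directed acyclic graph $G$ with a nonempty set of \emph{start nodes}, in which every node is of one of three kinds:
\begin{itemize}
\item a \emph{goal node} has no child and carries a $k$-graph with at most $k$ vertices, possibly none;
\item an \emph{OR node} has at least one child;
\item an \emph{AND node} has a left and a right child and carries an operation.
\end{itemize}
We require $G$ to be \emph{decomposable}: no node is reachable from both children of an AND node.
\end{definition}

Unlike \cite{WMSS}, we do not ask the kinds to alternate, so an AND node with more children can be replaced by a chain of binary ones. Throughout, $n$ is the length of the description of $G$.

\begin{definition}[solution subtree]
A \emph{solution subtree at $v$} is obtained by starting from $v$ and following one outgoing arc of every OR node reached and both outgoing arcs of every AND node reached. Its \emph{value} $\val(T)$ is the $k$-graph obtained by evaluating its operations from the goal nodes upwards, an OR node passing on the value of its child. A \emph{solution} is a solution subtree at a start node.
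\end{definition}

By decomposability, every value has at most $n$ vertices. There are at most $2^n$ solutions.

\subsection{Equivalence classes}

\begin{definition}[equivalence class]
The \emph{graph of} a solution is its value with the labels erased. Two solutions are \emph{equivalent} if their graphs are isomorphic. The number of equivalence classes is denoted by $N$.
\end{definition}

\subparagraph*{Notations} We write $\Pk$ for any bound of the form $f(k)\,n^{O(k^2)}$ with $f$ computable. Algorithms run on a random access machine, and dictionaries are implemented as tries. The delay includes the time before the first output and after the last.

The \emph{rank} of a cut in a graph is the rank over $\mathbb F_2$ of the adjacency matrix between its two sides. A graph has \emph{rank-width} at most $r$ if its vertex set can be split in two recursively, down to single vertices, so that every part defines a cut of rank at most $r$ in the whole graph. Every value has rank-width at most $k$. Indeed, we can split along the solution subtree: the vertices that have the same label in an intermediate value have the same neighbors outside it, and the parts inside a goal node have at most $k$ vertices.

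We use the following three results. The algorithms in them are deterministic.

\begin{fact}[Grohe and Neuen \cite{GN}]\label{fact:canon}
For colored graphs of rank-width at most $r$ and size $m$, a \emph{canonical form} can be computed in time $m^{O(r)}$, for $r\ge1$. This is a string of length $m^{O(1)}$ that is the same for two graphs exactly when they are isomorphic.
\end{fact}

For $k$-graphs we apply this with the labels included in the colors.

\begin{fact}[Bringmann, Fischer and Nakos \cite{BFN}]\label{fact:conv}
Let two nonzero, nonnegative integer vectors be given by their nonzero entries, with indices and entries of at most $b$ bits. If their convolution has $t$ nonzero entries, it can be computed in time $t\,b^{O(1)}$. In particular, for nonempty sets $A,B$ of nonnegative $b$-bit integers, $A+B=\{a+a':a\in A,\ a'\in B\}$ can be computed in time $|A+B|\,b^{O(1)}$.
\end{fact}

\begin{fact}[Naor and Naor \cite{NN}]\label{fact:bias}
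Given $b$ and $0<\varepsilon<1$, one can construct in time $(b/\varepsilon)^{O(1)}$ a family of functions $h\colon\{0,1\}^b\to\{-1,1\}$, each computable in time $b^{O(1)}$, such that $|\mathbb E_h[h(a)h(a')]|\le\varepsilon$ for all $a\neq a'$ when $h$ is uniform in the family.
\end{fact}

\subsection{Enumerating equivalence classes}

\subsubsection{Definitions and notations}

\paragraph*{Pieces}
Fix a set $L\subseteq[k]$ and an equivalence relation $\equiv$ on $L$. A \emph{left piece} is a $k$-graph $X$ whose set of labels is exactly $L$. Consider a graph $Y$ with a map $\mu\colon V(Y)\to2^L$. A vertex $y$ \emph{separates} two labels if $\mu(y)$ contains exactly one of them. We call $Y$ a \emph{right piece} if the pairs of labels separated by some vertex are exactly the inequivalent pairs. The graph $X\oplus Y$ is the disjoint union of $X$ and $Y$ together with the edges $xy$ such that $\lambda(x)\in\mu(y)$. It keeps the colors, but not $\lambda$, $\mu$, or the side to which a vertex belongs.

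In every left piece, \emph{mark} one vertex $x_a$ of each label $a\in L$. In every right piece, mark vertices $y_1,\dots,y_j$, with $j\le k$, that together separate all inequivalent pairs. They can be found greedily, since each new vertex refines a partition of $L$. The marks are chosen arbitrarily, once for each piece. The choice need not be invariant under isomorphism.

\paragraph*{Types}
Let $E$ be the $0/1$ adjacency matrix of $X\oplus Y$. For each of its vertices $w$, define
\begin{align*}
\Lambda(w)&=\{a\in L: E(w,x_a)=1\},\\
\ell(w)&=\min\{a\in L:\ \text{for all } i\le j,\ a\in\mu(y_i)\iff E(w,y_i)=1\},
\end{align*}
with $\ell(w)=0$ if there is no such $a$. For $x\in X$, the value $\ell(x)$ is the least label equivalent to $\lambda(x)$. For $y\in Y$ we have $\Lambda(y)=\mu(y)$. Hence both $\ell(w)$ and $\Lambda(w)$ can be computed from the piece containing $w$ alone.

Let $D(w,w')$ be $1$ if $\ell(w)\in\Lambda(w')$ and $0$ otherwise. Then
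\begin{equation}\label{eq:cross}
E(x,y)=D(x,y)\qquad\text{for all }x\in X,\ y\in Y.
\end{equation}
If $D$ were symmetric, adding it to $E$ modulo $2$ would disconnect $X$ from $Y$. In general we need some information on which of two vertices lies on the left. To obtain it, put $\sigma(w,w')=D(w,w')-D(w',w)$ and define the integer
\begin{equation}\label{eq:psi}
\psi(w)=\sum_{x\in X}\sigma(w,x)\bigl(E(w,x)-D(x,w)\bigr)+\sum_{y\in Y}\sigma(w,y)\bigl(E(w,y)-D(w,y)\bigr).
\end{equation}
Let $e(w)\in\{-1,0,1\}$ be the sign of $\psi(w)$. The \emph{type} of $w$ is $(\ell(w),\Lambda(w),e(w))$. By \eqref{eq:cross}, the second sum in \eqref{eq:psi} vanishes if $w\in X$, and the first vanishes if $w\in Y$. So the type of a vertex also depends on its own piece only.

\paragraph*{Flipped pieces}
Define
\[
F(w,w')=\begin{cases}
D(w,w')&\text{if }e(w)>e(w'),\\
D(w',w)&\text{if }e(w)<e(w'),\\
D(w,w')\,D(w',w)&\text{if }e(w)=e(w').
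\end{cases}
\]
This is a symmetric function of the two types. The graph $Y^*$ has the vertices of $Y$, each with its type appended to its color. Two distinct vertices are adjacent in $Y^*$ when $E(w,w')+F(w,w')$ is odd. The graph $X^*$ is obtained from $X$ in the same way and has no labels. It receives one \emph{extra} isolated vertex, whose color differs from all ordinary colors and records the set $R$ of types that occur in $X$. Thus $X^*$ does not depend on $Y$, and $Y^*$ does not depend on $X$. Their disjoint union is written $X^*\sqcup Y^*$.

Over $\mathbb F_2$, the matrix $D$ has rank at most $k$, and each of the three conditions on $e$ defines a $0/1$ matrix of rank at most $3$. Rank is submultiplicative under entrywise products, so $F$ has rank at most $6k+3k^2$. Flipping therefore increases the rank-width of a piece by at most this amount.

\paragraph*{Reduced graphs}
\begin{definition}\label{def:reduced}
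The graph $G$ is \emph{reduced} if for every node $v$ there are a set $L_v\subseteq[k]$ and a right piece $Y_v$, for $L_v$ and the equality relation, such that:
\begin{enumerate}[(i)]
\item every value at $v$ has label set exactly $L_v$;
\item every solution subtree $T$ at $v$ extends to a solution $T^+$ whose graph is isomorphic to $\val(T)\oplus Y_v$.
\end{enumerate}
\end{definition}

Lemma~\ref{lem:reduce} will allow us to assume that $G$ is reduced and that $T^+$ can be computed from $T$.

\paragraph*{Codes}
Consider an AND node of a reduced graph, with children $u_1,u_2$ and operation $\omega=(S,p_1,p_2)$, and put $L=L_{u_1}$. Turn each value $X$ at $u_1$ into a left piece $\hat X$ by appending $p_1(\lambda(x))$ to the color of every vertex $x$. Turn each value $Z$ at $u_2$ into a right piece $\hat Z$ by appending $p_2(\lambda(z))$ to the color of every vertex $z$ and setting $\mu(z)=\{a\in L:(a,\lambda(z))\in S\}$. All values at $u_2$ have the same label set, so all these right pieces define the same relation $\equiv$. The graph $\hat X\oplus\hat Z$ is $X\otimes_\omega Z$ with its labels written into its colors.

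Let $J$ be one of $\hat X^*$, $\hat Z^*$ and $\hat X^*\sqcup\hat Z^*$. It has at most $n+1$ vertices and rank-width at most $7k+3k^2$. Read the canonical forms of its connected components injectively as positive integers $c_1,\dots,c_d$, with repetitions, and put
\[
\nu(J)=\sum_{i=1}^{n+1}(c_1^i+\dots+c_d^i)\,\Theta^{i}.
\]
Here $\Theta$ is a fixed integer of $f(k)\,n^{O(1)}$ bits that exceeds every power sum that can occur. Thus $\nu(J)$ determines the first $n+1$ power sums. By Newton's identities it determines the multiset $\{c_1,\dots,c_d\}$, padded with zeros to size $n+1$. Hence $\nu(J)=\nu(J')$ if and only if $J\cong J'$. Moreover,
\begin{equation}\label{eq:add}
\nu(\hat X^*\sqcup\hat Z^*)=\nu(\hat X^*)+\nu(\hat Z^*).
\end{equation}
The two terms on the right are the \emph{codes} of $X$ and $Z$ at this AND node. By Fact~\ref{fact:canon}, each is computed in time $\Pk$.

\subsubsection{Algorithm description}

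The enumeration proceeds in rounds. A round receives a number $K$ and must find either all the classes or at least $K$ of them. It uses the quantity
\[
\kappa=n^k\cdot(1+2^kn)^k\cdot2^{3(k+1)2^k}\cdot(n+1)^{2(k+1)^2},
\]
which is of the form $\Pk$.

Algorithm~\ref{alg:round} builds at each node a list of solution subtrees with pairwise non-isomorphic values. At an AND node, it combines only one pair of subtrees for each sum of codes. These pairs are supplied by the procedure $\mathtt{Sums}(A,B,t)$ of Lemma~\ref{lem:sums}. It returns pairs from $A\times B$ with distinct sums, and these sums either exhaust $A+B$ or number at least $t$. As soon as one list is long enough, the round abandons the other nodes and extends the members of that list to solutions.

\begin{algorithm}[htb]
\DontPrintSemicolon
\KwData{a reduced ad-AND/OR graph $G$ of width $k$, an integer $K\ge1$}
\KwResult{pairwise inequivalent solutions, flagged \emph{complete} or \emph{partial}}
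\For{each node $v$, children before parents}{
 \uIf{$v$ is a goal node}{$C\gets$ the set containing the only solution subtree at $v$\;}
 \uElseIf{$v$ is an OR node}{$C\gets$ the members of the lists of its children, each extended by $v$\;}
 \Else{
  $A,B\gets$ the sets of codes of the values listed at the left and right child\;
  $C\gets$ one subtree at $v$ for each pair in $\mathtt{Sums}(A,B,\kappa^2K)$, formed from two listed subtrees with these codes\;
 }
 $\List(v)\gets$ one member of $C$ for each isomorphism class of values in $C$\;
 \If{$|\List(v)|\ge\kappa K$}{
  compute $T^+$ for $\kappa K$ members $T$ of $\List(v)$\;
  \KwRet one of these solutions per equivalence class, flagged \emph{partial}\;
 }
}
\KwRet one solution per equivalence class from the lists of the start nodes, flagged \emph{complete}\;
\caption{One round}\label{alg:round}
\end{algorithm}

\subsubsection{Analysis}

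\begin{lemma}\label{lem:glue}
Fix $L$ and $\equiv$, and let $X,X'$ range over left pieces and $Y,Y'$ over right pieces.
\begin{enumerate}[(a)]
\item If $X^*\sqcup Y^*\cong X'^*\sqcup Y'^*$, then $X\oplus Y\cong X'\oplus Y'$.
\item Let $H$ be a graph with at most $n$ vertices. The graphs $X^*\sqcup Y^*$ with $X\oplus Y\cong H$ lie in at most $\kappa$ isomorphism classes.
\item If $\equiv$ is equality and $X^*\cong X'^*$, then $X$ and $X'$ are isomorphic as $k$-graphs.
\end{enumerate}
\end{lemma}

\begin{proof}
We first examine \eqref{eq:psi}. If $w,w'\in X$, then $w'$ contributes $E(w,w')$ to $\psi(w)$ when $\sigma(w,w')=1$, and $1-E(w,w')$ when $\sigma(w,w')=-1$. If $w,w'\in Y$, the respective contributions are $E(w,w')-1$ and $-E(w,w')$. All other contributions are zero. So all terms are nonnegative on $X$ and nonpositive on $Y$. In particular, $e(x)\ge0\ge e(y)$ for $x\in X$ and $y\in Y$.

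Call $\{w,w'\}$ \emph{exceptional} if $e(w)=e(w')=0$ and $\sigma(w,w')\ne0$. This is a condition on the two types. We make two observations.
\begin{enumerate}[(I)]
\item \emph{An exceptional pair has one vertex in each piece.} Suppose that $w,w'$ lie in the same piece and $\sigma(w,w')\neq0$. The contribution of $w'$ to $\psi(w)$ and that of $w$ to $\psi(w')$ add up to $1$ in $X$, and to $-1$ in $Y$. Since terms cannot cancel, one of $\psi(w),\psi(w')$ is nonzero.
\item \emph{If $x\in X$, $y\in Y$ and $\{x,y\}$ is not exceptional, then $E(x,y)=F(x,y)$.} Either $e(x)>e(y)$, or both signs are zero and $D(x,y)=D(y,x)$. In both cases $F(x,y)=D(x,y)$, and \eqref{eq:cross} applies.
\end{enumerate}
Let $E^*$ be the adjacency matrix of $J=X^*\sqcup Y^*$. By (I) and (II), for distinct vertices $w,w'$ of $X\oplus Y$,
\begin{equation}\label{eq:flip}
E^*(w,w')=\begin{cases}0&\text{if $\{w,w'\}$ is exceptional,}\\ \bigl(E(w,w')+F(w,w')\bigr)\bmod2&\text{otherwise.}\end{cases}
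\end{equation}

\subparagraph*{Proof of (a)} We recover $X\oplus Y$ from the colored graph $J$ without being told the two sides. The colors give $R$, the types and the original colors. Equation \eqref{eq:flip} then gives $E$ on all pairs that are not exceptional. Name the vertices of an exceptional pair so that $D(w,w')=1$ and $D(w',w)=0$. By (I) and \eqref{eq:cross}, they are adjacent exactly when $w\in X$.

We claim that $w\in X$ if and only if the type of $w$ is in $R$. One direction is the definition of $R$. For the other, suppose that $w\in Y$ and that some $x\in X$ has the same type. Then $w'\in X$, and $\{x,w'\}$ is an exceptional pair inside $X$, contrary to (I). The reconstruction thus uses only colors and adjacency in $J$, so it respects isomorphisms.

\subparagraph*{Proof of (b)} For each pair $(X,Y)$ under consideration, identify $X\oplus Y$ with $H$ by some isomorphism. The \emph{signature} of the pair consists of the vertices $x_a$, the sequence $(y_i,\mu(y_i))_{i\le j}$, the set $R$, and the numbers
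\[
\alpha_{a,a'}=|\{x\in X:a\notin\Lambda(x),\ \ell(x)=a'\}|,\qquad
\beta_{a,a'}=|\{y\in Y:a\in\Lambda(y),\ \ell(y)=a'\}|
\]
for $a,a'\in L\cup\{0\}$. The four factors of $\kappa$ bound the number of choices for these four items.

The graph $H$ and the signature determine $\ell$ and $\Lambda$ on all vertices, hence also $D$ and $\sigma$. In \eqref{eq:psi}, the product $\sigma(w,x)D(x,w)$ is $-1$ if $\ell(x)\in\Lambda(w)$ and $\ell(w)\notin\Lambda(x)$, and is $0$ otherwise. The product $\sigma(w,y)D(w,y)$ is $1$ if $\ell(w)\in\Lambda(y)$ and $\ell(y)\notin\Lambda(w)$, and is $0$ otherwise. Therefore, with $a'$ ranging over $L\cup\{0\}$,
\[
\psi(w)=\sum_{w'\in H}\sigma(w,w')E(w,w')+\sum_{a'\in\Lambda(w)}\alpha_{\ell(w),a'}-\sum_{a'\notin\Lambda(w)}\beta_{\ell(w),a'}.
\]
So $H$ and the signature determine all the types. They then determine the edges of $J$ by \eqref{eq:flip}, and its extra vertex by $R$. Pairs with the same signature thus give isomorphic graphs $J$.

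\subparagraph*{Proof of (c)} Deleting the extra vertex of $X^*$ and adding $F$ modulo $2$ restores the edges of $X$. If $\equiv$ is equality, then $\lambda(x)=\ell(x)$, so the labels are recorded in the types.
\end{proof}

\begin{lemma}\label{lem:reduce}
In time $f(k)\,n^{O(1)}$, one can transform $G$ into a reduced ad-AND/OR graph of width $k$ whose solutions correspond bijectively to those of $G$ and have the same graphs. The correspondence and the maps $T\mapsto T^+$ are computable within the same bound.
\end{lemma}

\begin{proof}
Compute from the bottom up the family $\mathcal L(v)$ of label sets of the values at each node $v$. Create a node $(v,\Pi)$ for each partition $\Pi$ of each set $L\in\mathcal L(v)$. We name a block by its least element. The intention is that the solution subtrees at $(v,\Pi)$ correspond to those at $v$ with label set $L$, each label of the value being replaced by its block.

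If $v$ is a goal node, so is $(v,\Pi)$, and it carries the relabeled graph. If $v$ is an OR node, so is $(v,\Pi)$, with children $(u,\Pi)$ for the children $u$ of $v$ such that $L\in\mathcal L(u)$.

Now let $v$ be an AND node with children $u_1,u_2$ and operation $(S,p_1,p_2)$. Then $(v,\Pi)$ is an OR node. It has a new AND child for each pair $(L_1,L_2)\in\mathcal L(u_1)\times\mathcal L(u_2)$ with $p_1(L_1)\cup p_2(L_2)=L$. The children of this AND node are $(u_1,\Pi_1)$ and $(u_2,\Pi_2)$. Two labels $a,a'\in L_1$ share a block of $\Pi_1$ when
\[
p_1(a),p_1(a')\text{ share a block of }\Pi\qquad\text{and}\qquad (a,c)\in S\iff(a',c)\in S\ \text{ for all }c\in L_2 .
\]
The partition $\Pi_2$ of $L_2$ is defined symmetrically. The operation is then well defined on blocks, and the new AND node carries this induced operation, extended arbitrarily to unused labels. The intended correspondence follows by induction.

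The start nodes are the $(v,\Pi)$ in which $v$ is a start node and $\Pi$ has at most one block. We keep only the nodes reachable from them. Decomposability is inherited, since the descendants of $(u_i,\Pi_i)$ arise from descendants of $u_i$. Condition (i) of Definition~\ref{def:reduced} holds by construction.

We establish (ii) from the top down in the new graph. A start node has at most one label, so the empty right piece will do, with $T^+=T$. For any other node $u$, choose a parent $v$. If $v$ is an OR node, take $Y_u=Y_v$ and extend through $v$. Otherwise, suppose that $u$ is the left child of $v$, the other case being symmetric, and let $(S,p_1,p_2)$ be the operation of $v$. Fix a solution subtree at the right child, with value $Z$. A subtree at $u$ is extended by combining it with this one and then extending from $v$. Accordingly, $Y_u$ is the union of $Z$ and $Y_v$, with $z\in Z$ joined to $y\in Y_v$ when $p_2(\lambda(z))\in\mu_v(y)$, and with
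\[
\mu_u(y)=\{a\in L_u:p_1(a)\in\mu_v(y)\},\qquad \mu_u(z)=\{a\in L_u:(a,\lambda(z))\in S\}.
\]
Take two distinct labels in $L_u$. If their images under $p_1$ differ, a vertex of $Y_v$ separates them. If not, the definition of $\Pi_1$ shows that $S$ distinguishes them on some label of the right child. That label occurs in $Z$, so a vertex of $Z$ separates them.
\end{proof}

\begin{lemma}\label{lem:cancel}
In a reduced graph, let $T_1,\dots,T_m$ be solution subtrees at a node $v$ with pairwise non-isomorphic values. Then $T_1^+,\dots,T_m^+$ belong to at least $m/\kappa$ equivalence classes.
\end{lemma}

\begin{proof}
View $X_i=\val(T_i)$ as a left piece for $L_v$ and equality. By Lemma~\ref{lem:glue}(c), the graphs $X_i^*$ are pairwise non-isomorphic. Comparing multisets of connected components shows that the graphs $X_i^*\sqcup Y_v^*$ are too. By Lemma~\ref{lem:glue}(b), at most $\kappa$ of the graphs $X_i\oplus Y_v$ lie in any one isomorphism class.
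\end{proof}

We now supply the procedure $\mathtt{Sums}$. Fact~\ref{fact:conv} produces sums, but we also need a pair that realizes each of them. For this we adapt the witness-finding method of Alon and Naor \cite{AN}; see \cite[Lemma~A.1]{CLMZ} for a closely related statement.

\begin{lemma}\label{lem:sums}
Let $A,B$ be nonempty sets of nonnegative $b$-bit integers and let $t\ge\max(|A|,|B|)$. In deterministic time $t\,(b+\log t)^{O(1)}$, one can find at most $2t$ pairs in $A\times B$ with distinct sums, such that these sums either exhaust $A+B$ or number at least $t$.
\end{lemma}

\begin{proof}
For $A'\subseteq A$, we can test whether $|A'+B|\le t$ by running the algorithm of Fact~\ref{fact:conv} with a time limit. Suppose that $|A+B|>t$, so that $|A|\ge2$. Split $A$ into two halves. If one half has more than $t$ sums with $B$, replace $A$ by that half and repeat. After at most $b$ replacements this stops, with $t<|A+B|\le2t$.

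We may thus assume that $|A+B|\le2t$. It remains to find, for every $c\in A+B$, a \emph{witness}: an element $a\in A$ with $c-a\in B$. Every set $A'+B$ with $A'\subseteq A$ can now be computed in time $t\,b^{O(1)}$, and we will compute $b^{O(1)}$ such sets. Put $d=100b$ and $\varepsilon=1/d$.

\emph{Isolation.} Given $A'\subseteq A$, we find a witness for every $c$ that has between $1$ and $d$ witnesses in $A'$. For each of the first $bd$ primes $p$ and each residue modulo $p$, let $A''$ be the part of $A'$ with that residue. Let $A''_i$ consist of the elements of $A''$ whose $i$-th bit is $1$. For each $c$, form the integer whose $i$-th bit is $1$ exactly when $c\in A''_i+B$, and keep it if it is a witness. This succeeds if $c$ has exactly one witness in $A''$. Such a set $A''$ exists: the product of the absolute differences between one witness in $A'$ and the others is less than $2^{bd}$, so one of the primes does not divide it.

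\emph{Shrinking.} Let $U'$ be a nonempty set of sums, each with more than $d$ witnesses in $A'$. Take $h$ uniformly from the family of Fact~\ref{fact:bias}. For every $W\subseteq A'$ with $|W|>d$,
\[
\mathbb E\Bigl[\Bigl(\sum_{a\in W}h(a)\Bigr)^2\Bigr]\le|W|+\varepsilon|W|^2\le2\varepsilon|W|^2 .
\]
By Markov's inequality, except with probability at most $8\varepsilon$, the set $A^h=\{a\in A':h(a)=1\}$ contains between one quarter and three quarters of $W$. Apply this to $A'$ and to the set of witnesses in $A'$ of each $c\in U'$. The event $|A^h|>\frac34|A'|$ has probability at most $8\varepsilon<\frac12$. The event $|U'\setminus(A^h+B)|>16\varepsilon|U'|$ has probability at most $\frac12$. By trying the whole family, we find an $h$ for which neither occurs.

\emph{Phases.} Let $U$ be the set of sums with no known witness, and start with $A'=A$. Perform isolation, and let $U'$ be the set of sums in $A'+B$ that still have no known witness. If $U'$ is empty, the phase ends. Otherwise perform shrinking, replace $A'$ by $A^h$, and repeat. There are at most $3b$ replacements. An element of $U$ remains without a witness only if it leaves $A'+B$ in one of them. This happens to at most $48b\varepsilon|U|<|U|/2$ elements. Hence $b+2$ phases suffice.
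\end{proof}

\begin{proposition}\label{prop:round}
For $K\le2^{n+1}$, Algorithm~\ref{alg:round} runs in time $K\cdot\Pk$. A complete answer contains exactly one solution from each class. A partial answer contains at least $K$ pairwise inequivalent solutions.
\end{proposition}

\begin{proof}
The statement on partial answers follows from Lemma~\ref{lem:cancel}. For complete answers, we show by induction that if the algorithm passes a node $v$ without returning, then every value at $v$ is isomorphic to the value of a member of $\List(v)$. This is clear at goal nodes and OR nodes.

Let $v$ be an AND node. By \eqref{eq:add} and Lemma~\ref{lem:glue}(b), each isomorphism class of values at $v$ arises from at most $\kappa$ elements of $A+B$. If $\mathtt{Sums}$ had returned $\kappa^2K$ or more pairs, then $\List(v)$ would have at least $\kappa K$ members and the algorithm would have returned. So the sums of the pairs exhaust $A+B$. By induction, any value at $v$ is isomorphic to $X\otimes_\omega Z$ for some values $X,Z$ listed at the children. One of the pairs has the same sum as the codes of $X$ and $Z$. By \eqref{eq:add} and Lemma~\ref{lem:glue}(a), the subtree formed from that pair has a value isomorphic to $X\otimes_\omega Z$.

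Every list that is used at a parent has fewer than $\kappa K$ members. So the hypothesis of Lemma~\ref{lem:sums} holds, and every set $C$ has at most $\max(n\kappa K,2\kappa^2K)$ members. Each subtree costs time $\Pk$ to build, canonize, encode and look up. The calls to $\mathtt{Sums}$ cost $K\cdot\Pk$, since the codes have $f(k)\,n^{O(1)}$ bits.
\end{proof}

\begin{theorem}\label{thm:main}
Given an ad-AND/OR graph of width $k$ and size $n$, exactly one solution from each equivalence class can be enumerated deterministically with delay $f(k)\,n^{O(k^2)}$, where $f$ is computable.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:reduce}. This does not change the form of the bound, so we now let $n$ be the size of the reduced graph. Run rounds with $K=1,2,4,\dots$ until one is complete. Keep a dictionary of the canonical forms of all classes found. Whenever a round returns a solution from a new class, put it in a queue. By Proposition~\ref{prop:round}, a round with $K>N$ is complete, so $K\le2N\le2^{n+1}$ throughout.

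We space out the outputs by the usual queue argument (see \cite{CS}). Fix a computable bound $P=\Pk$ such that round $K$, including the work on the dictionary and the queue, takes at most $PK$ steps. Round $K$ then ends within the first $2PK$ steps of the computation. After every $4P$ steps, remove one solution from the queue and output it. When the rounds have ended, output what remains in the queue.

For $1\le i\le N$, let $K$ be the power of two with $i\le K<2i$. By step $4Pi$, either a complete round has ended or round $K$ has returned at least $K$ classes. In both cases at least $i$ solutions have entered the queue, so the $i$-th output is available on time. All rounds have ended by step $4PN$, so there is no further wait after the last output.
\end{proof}

\subsection{Counting the solutions in each class}

In \cite{WMSS}, the number of solutions in a class is proposed as a measure of its significance. We can compute all these numbers at a polynomial cost per class.

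\begin{proposition}\label{prop:count}
The sizes of all equivalence classes can be computed in total time $N\cdot\Pk$.
\end{proposition}

\begin{proof}
The transformation of Lemma~\ref{lem:reduce} preserves these sizes. Consider the complete round, in which $K\le2N$. For every listed value at every node, we compute its \emph{multiplicity}: the number of solution subtrees at that node with an isomorphic value. It is $1$ at a goal node. At an OR node, add the multiplicities of isomorphic values at the children.

At an AND node, form one vector for each child, whose entry at $c$ is the total multiplicity of the listed values with code $c$. Their convolution has support $A+B$, of size less than $\kappa^2K$, and entries at most $2^n$. Compute it by Fact~\ref{fact:conv}. Add each entry to the multiplicity of the value obtained from the pair with that sum. This is correct by Lemma~\ref{lem:glue}(a). Finally, add the multiplicities of equivalent solutions over the start nodes.
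\end{proof}

\subsection{AND/OR graphs that are not decomposable}

Wang et al.\ ask whether their problem becomes hard without decomposability \cite[Section~4]{WMSS}. In this subsection we use their model. The graph is acyclic. The children of an OR node are AND nodes, and an AND node has one or more children, which are OR nodes or goal nodes. The OR nodes and goal nodes are colored, and the graph is \emph{e-colored}: the children of each AND node have distinct colors. A solution $T$ selects a start node and one child of every OR node that it reaches. Its class $\pi(T)$ is obtained by contracting each selected AND node into its parent.

Without decomposability, $\pi(T)$ is a colored rooted acyclic graph that need not be a tree. One may compare these graphs directly, or first unfold them into trees. The problem is hard under both conventions.

\begin{proposition}\label{prop:hard}
Under either convention, the classes of an e-colored acyclic AND/OR graph cannot be enumerated in time polynomial in the total size of the input and output, unless $\mathrm{FPT}=\mathrm{W}[1]$.
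\end{proposition}

\begin{proof}
\emph{(Direct comparison)} We reduce from \textsc{Multicolored Clique}, which is W[1]-hard \cite{Cygan}. Let the instance have $m$ vertices, named by strings of $b=\lceil\log_2m\rceil$ bits, and parts $V_1,\dots,V_p$. We may assume that any two parts are joined by an edge. For a nonempty string $u$, let $u^\dagger$ be $u$ with its last bit changed.

The start node has one AND child. Its children are OR nodes $o_i$, for $i\le p$, and $o_{ij}$, for $i<j$, all with distinct colors. The goal nodes are triples $(i,j,u)$, where $i\ne j$ and $u$ is a nonempty string of at most $b$ bits. Such a node has color $(i,j,|u|)$.
\begin{itemize}
\item The node $o_i$ has an AND child for each $v\in V_i$. Its children are the $(i,j,u)$ with $j\ne i$ and $u$ a nonempty prefix of $v$.
\item The node $o_{ij}$ has an AND child for each edge $vv'$ with $v\in V_i$ and $v'\in V_j$. Its children are the $(i,j,u^\dagger)$ for the nonempty prefixes $u$ of $v$, and the $(j,i,u^\dagger)$ for the nonempty prefixes $u$ of $v'$.
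\end{itemize}
This graph is e-colored. Fix a solution and an ordered pair $(i,j)$. Compare the vertex selected in $V_i$ with the endpoint in $V_i$ of the edge selected for $\{i,j\}$. If they are equal, no node $(i,j,\cdot)$ is reached twice. Otherwise exactly one is, and the length of its string is the first position at which the two names differ. These outcomes determine the class, so there are at most $(b+1)^{p^2}$ classes. One of them is a tree exactly when there is a multicolored clique. Since $(b+1)^{O(p^2)}\le g(p)\,m$ for a computable $g$, an output-polynomial enumeration would give an FPT algorithm.

\emph{(Comparison after unfolding)} Deciding whether $p$ pairs $(s_i,t_i)$ in an acyclic digraph can be joined by edge-disjoint paths is W[1]-hard \cite{Slivkins}. Passing to the line digraph gives the same for vertex-disjoint paths. By adding pendant terminals and deleting useless vertices, we may assume that the $s_i$ are exactly the sources and the $t_i$ exactly the sinks. By subdividing arcs, we may assume that all source-to-sink paths have the same length.

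Make the sinks goal nodes, the other vertices OR nodes, and each arc an AND node with one child. Add a start node with one AND child, whose children are $s_1,\dots,s_p$. Give $s_i$ and $t_i$ the color $i$, and use color $0$ elsewhere. A solution leads each $s_i$ along a path to some $t_{\rho(i)}$. Its unfolding determines the map $\rho$ and is determined by it, so there are at most $p^p$ classes, each of polynomial size. Two paths of a solution that meet stay together, and conversely any family of disjoint paths from the sources to the sinks defines a solution. Hence the identity map occurs exactly when the required paths exist. Again, an output-polynomial enumeration would give an FPT algorithm.
\end{proof}

\section{Application to dynamic programming}\label{sec:app}

\subsection{A formalism for definable problems and definable equivalences}

Theorem~\ref{thm:main} applies to any table of polynomial size whose transitions can be described by operations of bounded width. For problems defined in logic, such a description can be produced automatically.

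We use counting monadic second-order logic (CMSO). Its formulas quantify over vertices and sets of vertices, and can test the size of a set modulo a constant. The input graph $\Gamma$ may carry a fixed number of unary predicates. A problem is given by a formula $\varphi(\bar Z)$ with free set variables $\bar Z=(Z_1,\dots,Z_r)$. The input also assigns an integer weight, written in binary, to each pair $(x,j)\in V(\Gamma)\times[r]$. The cost of $\bar Z$ is the total weight of the pairs with $x\in Z_j$. An assignment is \emph{optimal} if it has minimum cost among those that satisfy $\varphi$. With zero weights, all satisfying assignments are optimal.

The features of a solution that matter are specified by a CMSO transduction, in the following form.

\begin{definition}[view]
A \emph{view} $\tau$ consists of an integer $c\ge1$ and CMSO formulas $\delta_i(x,\bar Z)$ and $\eta_{ij}(x,y,\bar Z)$ for $i,j\in[c]$. The vertices of the graph $\tau(\Gamma,\bar Z)$ are the pairs $(x,i)\in V(\Gamma)\times[c]$ for which $\delta_i(x,\bar Z)$ holds. Distinct vertices $(x,i)$ and $(y,j)$ are adjacent when $\eta_{ij}(x,y,\bar Z)$ or $\eta_{ji}(y,x,\bar Z)$ holds. The color of $(x,i)$ is an arbitrary string given in the input.
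\end{definition}

Directed graphs and other structures with binary relations can be encoded by views. For each relation, attach to every vertex an ``out'' copy and an ``in'' copy, using two new colors. Represent an arc from $x$ to $y$ by an edge between the out copy of $x$ and the in copy of $y$.

\begin{theorem}\label{thm:mso}
Fix a CMSO formula $\varphi$, a view $\tau$ and an integer $w$. Call two assignments equivalent if their graphs $\tau(\Gamma,\bar Z)$ are isomorphic. Given a graph $\Gamma$ of clique-width at most $w$, with weights and colors, one representative of each class of optimal assignments can be enumerated deterministically with polynomial delay. The sizes of all $N$ classes can be computed in time $N+1$ times a polynomial in the input size.

The same holds for graphs of treewidth at most $w$ when $\varphi$ and $\tau$ may also refer to edges and sets of edges.
\end{theorem}

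\begin{proof}
The last statement follows by passing to the incidence graph, which has bounded treewidth and hence bounded clique-width \cite{CO}.

Compute in polynomial time an expression for $\Gamma$ with a number of labels bounded in terms of $w$ \cite{OS}. Write it with our binary operations, so that its leaves are the vertices of $\Gamma$. We use the following standard result \cite[Chapter~6]{CE}. For each CMSO formula and each bound on the labels, there is a complete deterministic bottom-up finite tree automaton with this property: on an expression whose leaves are annotated with their membership in the free variables and predicates, it accepts exactly when the formula holds. Individual variables are treated as singleton sets.

Take the product of the automata for $\varphi$, the $\delta_i$ and the $\eta_{ij}$, over the variables $\bar Z,x,y$, each factor ignoring the variables that its formula does not use. Let $Q$ be its set of states and $\Delta_t\colon Q^2\to Q$ its transition at an inner node $t$ of the expression. For a given $\bar Z$, let $q_t$ be the state at $t$ when no leaf is annotated with $x$ or $y$. Let $\gamma_t(q)$ be the state that the root would receive if $q_t$ were replaced by $q$ in this run.

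\emph{The nodes.} Create an OR node $(t,q,\gamma)$ for every node $t$ of the expression, every $q\in Q$ and every map $\gamma\colon Q\to Q$. The start nodes are those in which $t$ is the root, $q$ accepts $\varphi$, and $\gamma$ is the identity. If $t$ has children $t_1,t_2$, give $(t,q,\gamma)$ an AND child for each $(q_1,q_2)$ with $\Delta_t(q_1,q_2)=q$. Its children are
\[
\bigl(t_1,q_1,\gamma\circ\Delta_t(\cdot,q_2)\bigr)\qquad\text{and}\qquad\bigl(t_2,q_2,\gamma\circ\Delta_t(q_1,\cdot)\bigr).
\]
If $t$ is a leaf, give $(t,q,\gamma)$ a goal child for each choice of memberships in $\bar Z$ that produces the state $q$. Delete the nodes that have no solution subtree, and stop if no start node remains. The result is decomposable, since the children of an AND node refer to disjoint subexpressions. As the automaton is deterministic, the solutions correspond bijectively to the assignments satisfying $\varphi$. The solution for $\bar Z$ passes through the nodes $(t,q_t,\gamma_t)$.

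\emph{The operations.} We arrange that the value of this solution at $t$ is the subgraph of $\tau(\Gamma,\bar Z)$ induced by the vertices $(u,i)$ with $u$ below $t$. The label of $(u,i)$ is $(i,q',q'')$. Here $q'$ is the state at $t$ when $u$ is annotated with $x$ and no leaf with $y$, and $q''$ is the state when $u$ is annotated with $y$ and no leaf with $x$. There are $k=c|Q|^2$ labels.

At a goal node for a leaf $u$, annotate $u$ with $x$, or with both $x$ and $y$, and apply $\gamma$ to the resulting state. This tells us which vertices $(u,i)$ exist and which edges join them. The goal node carries this graph, which has at most $c$ vertices. At the AND child of $(t,q,\gamma)$ for $(q_1,q_2)$, join a left label $(i,q',q'')$ to a right label $(j,s',s'')$ when
\[
\gamma(\Delta_t(q',s''))\text{ accepts }\eta_{ij}\qquad\text{or}\qquad\gamma(\Delta_t(q'',s'))\text{ accepts }\eta_{ji}.
\]
Then replace these labels by $(i,\Delta_t(q',q_2),\Delta_t(q'',q_2))$ and $(j,\Delta_t(q_1,s'),\Delta_t(q_1,s''))$, respectively. By the meaning of $\gamma_t$, the edges and labels are the required ones. In particular, the graph of the solution is $\tau(\Gamma,\bar Z)$.

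\emph{Optimality.} We prune as in \cite[Section~3.1]{WMSS}. Give each goal node the cost of its memberships, and compute the minimum cost of a solution subtree at every node. At each OR node, keep only the arcs to children that attain its minimum. Keep only the start nodes of least cost. Since costs are additive, exactly the optimal solutions remain. The width $k$ is a constant, so Theorem~\ref{thm:main} and Proposition~\ref{prop:count} conclude the proof.
\end{proof}

\subsection{Examples}

\subsubsection{Solutions in a given graph}

\subparagraph*{Example 1} Let the view be the subgraph formed by the solution. On graphs of bounded treewidth, we can list with polynomial delay the pairwise non-isomorphic spanning trees, minimum Steiner trees, $2$-factors or maximum planar subgraphs. On graphs of bounded clique-width, the same holds for maximal induced forests and maximum induced bipartite subgraphs. The isomorphisms need not extend to the input graph, so the number of classes can be small even when the input has no symmetry.

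\subparagraph*{Example 2} Let the view be the whole input graph, with each vertex colored by its memberships in $\bar Z$. This uses one copy for each pattern of memberships. Two assignments are now equivalent exactly when an automorphism of $\Gamma$ maps one to the other. We thus obtain one solution per orbit, for instance for proper $3$-colorings or minimal dominating sets.

\subsubsection{Other dynamic programs}

\subparagraph*{Example 3} Take a decomposable AND/OR graph in the model of \cite{WMSS}, and color it arbitrarily, allowing siblings to share a color. The trees $\pi(T)$ can be built with two labels, $1$ for roots and $2$ for all other vertices. A goal node creates one vertex of label $1$, and an AND node forms a disjoint union. Above each OR node, insert an AND node with a new goal child. It creates a vertex with the color of the OR node, joins it to the current roots, and relabels those roots by $2$. The vertex created for a start node receives a special mark in its color. Theorem~\ref{thm:main} then lists these unordered colored rooted trees with polynomial delay. So the e-coloring hypothesis of \cite{WMSS} is not needed for polynomial delay.

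\subparagraph*{Example 4} Suppose that the transitions of a decomposable dynamic program are tagged with events, as in tree reconciliation, and that only the number of events of each kind matters. Let every event create an isolated vertex colored by its kind. The width is $1$, however many kinds there are. The distinct count vectors of the optimal solutions can therefore be enumerated with polynomial delay, each with a solution, even when their dimension is part of the input.

\subparagraph*{Example 5} Fix a CMSO sentence $\varphi$ and an integer $w$. Given $m$ in unary, consider the $m$-vertex graphs that satisfy $\varphi$ and can be built from single vertices of one color by our operations on $w$ labels. Create an OR node $(i,j,q)$ for every interval $1\le i\le j\le m$ and every state $q$ of the automaton for $\varphi$. It generates the expressions with leaves $i,\dots,j$ that reach $q$. For $i<j$, it has an AND child for each split of the interval, operation and pair of states that yield $q$. For $i=j$, it has a goal child for each label that yields $q$. Delete the nodes without solution subtrees, and start from the $(1,m,q)$ with $q$ accepting. This graph is decomposable and has polynomial size. By Theorem~\ref{thm:main}, the unlabeled $m$-vertex graphs of \emph{every} CMSO-definable class of bounded clique-width can be listed with polynomial delay. The class need not be closed under deleting vertices or edges.

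\section{Conclusion and perspectives}\label{sec:concl}

For dynamic programs of bounded width, polynomial delay survives when solutions are identified up to isomorphism. The reason is that gluing graphs is additive up to a polynomial loss, which both bounds the intermediate lists and lets us combine them quickly.

Two questions remain. The first is whether polynomial delay can be achieved in polynomial space. We do not know this even for the count vectors of Example~4. The second is whether the exponent in Theorem~\ref{thm:main} can be made independent of $k$. An instance with two solutions already asks whether two graphs of bounded clique-width are isomorphic, so a positive answer would include a fixed-parameter isomorphism test for graphs given with their expressions. In our approach, it would also require avoiding the loss of the factor $\kappa$ in Lemma~\ref{lem:glue}.

\end{document}
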